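\documentclass[11pt]{article}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\title{Spectra of doubly stochastic matrices in large orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Perfect and Mirsky studied which numbers are eigenvalues of doubly stochastic
matrices and which lists are their spectra. Verbeken and Ginis have answered
the first question in large orders. We treat the second. We determine every
list that becomes a doubly stochastic spectrum when zeros are adjoined, and
all the sufficiently large orders in which it occurs. For primitive matrices
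the column sums impose no condition. The proof cuts the stationary flow of a
Markov chain into $N$ product measures of equal mass. We then fix the order
and adjoin nothing. Let $S\ge1$, and let $1,\lambda_2,\dots,\lambda_N$ be a
self-conjugate list in the closed unit disk whose first $N/(50S^2)$ power sums
lie between $0$ and $S$. If $\eta=4000S^2(\log N)/N<1$, then
$1,(1-\eta)\lambda_2,\dots,(1-\eta)\lambda_N$ is the spectrum of a positive
doubly stochastic matrix. This $\eta$ is best possible up to the constant.
Consequently a list of length $n$, with a fixed spectral gap and power sums
bounded away from zero, needs only $O(n^2\log^2n)$ zeros. The exponent of $n$
cannot be lowered. Two appendices realize such lists by unistochastic matrices
and refute conjectures of Monov and Johnson on critical points.
\end{abstract}

\begingroup
\setcounter{tocdepth}{1}
\tableofcontents
\endgroup

\section{From one eigenvalue to the whole list}\label{sec:intro}
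Call a nonnegative matrix \emph{stochastic} when each of its rows has sum one.
A square stochastic matrix is \emph{doubly stochastic} when its columns have
sum one as well, and \emph{primitive} when some power has only positive
entries. To a list $\lambda_1,\dots,\lambda_n$ of complex numbers we attach
its \emph{power sums} and its \emph{polynomial},
\[
 s_k=\sum_i\lambda_i^k,\qquad
 \Delta(t)=\prod_i(1-\lambda_it)=\exp\Bigl(-\sum_{k\ge1}\frac{s_k}{k}t^k\Bigr).
\]
For the spectrum of $A$ these are $\tr A^k$ and $\det(I-tA)$. Zeros in the
list affect neither. Removing them leaves the \emph{nonzero spectrum}.

Read a positive entry $A_{ij}$ as a step from state $i$ to state $j$. Then
$s_k$ is the total weight of the closed walks of length $k$, so $s_k\ge0$.
Going round one such walk $j$ times shows that $s_k>0$ forces $s_{jk}>0$.
Neither observation involves the columns. What do the column sums add?

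\paragraph{Three states with unequal masses.}
For $0<p<1$ consider
\begin{equation}\label{eq:example}
 P=\begin{pmatrix}0&1&0\\p&0&1-p\\1&0&0\end{pmatrix},\qquad
 \det(I-tP)=1-pt^2-(1-p)t^3 .
\end{equation}
A doubly stochastic matrix of order three with trace zero is $aC+(1-a)C^2$,
where $C$ is a cyclic permutation. Its coefficient of $-t^2$ is $3a(1-a)$.
For $p>3/4$ we therefore need more states.

A stochastic matrix is doubly stochastic exactly when equal masses are
stationary. The stationary masses of $P$ are proportional to $1,1,1-p$. If $p$
is rational, we can cut the three states into pieces of one common size. If
$p$ is irrational, there is no such size. Nor can we pass to a positive matrix
and round the masses there, since the trace must stay zero. We shall see that
this nonzero spectrum nevertheless occurs in every large order.

Some lists never occur. Take a two-cycle, and a three-cycle whose edges have
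weight $1/2$ and whose remaining weight leads into the two-cycle. This is a
stochastic matrix of order five with polynomial
\begin{equation}\label{eq:never}
 (1-t^2)(1-t^3/8).
\end{equation}
A doubly stochastic matrix with this polynomial would be irreducible, because
the eigenvalue $1$ is simple. The eigenvalue $-1$ would then make its spectrum
symmetric about zero, which is false.

\paragraph{The lists to be determined.}
Call a list $\lambda_1,\dots,\lambda_n$ of nonzero numbers \emph{admissible} if
\[
 \lambda_1=1,\qquad |\lambda_i|<1\ \ (i\ge2),\qquad s_k\ge0,\qquad
 s_k>0\ \Longrightarrow\ s_{jk}>0\quad(j,k\ge1).
\]
Boyle and Handelman proved that the admissible lists are exactly the nonzero
spectra of primitive nonnegative real matrices with spectral radius
one~\cite{bh}. A diagonal similarity makes such a matrix stochastic. Apart
from Perron--Frobenius theory, this is the only result we quote, and we use it
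only in Theorem~\ref{thm:all}.

\paragraph{How much is known about whole lists?}
Perfect and Mirsky described the doubly stochastic spectra of order three and
gave sufficient conditions in higher orders~\cite{pm}. They also asked whether
every single eigenvalue of order $N$ lies in the convex hull of the $k$th
roots of unity for some $k\le N$. Verbeken and Ginis proved this for $N\ge450$
and determined the regions of orders five and six~\cite{vg}. They read the
column sums as equal masses placed on the coordinates of an eigenvector. We
keep the equal masses, but place them on the transitions, where they see all
eigenvalues at once.

Johnson gave conditions under which a stochastic matrix is similar to a doubly
stochastic one~\cite{johnson}, and Rammal, Mourad, Abbas and Issa gave
conditions for the two to have the same spectrum~\cite{rmai}. If the order may
grow, Marcus obtained constant row and column sums for integer matrices with
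an integer spectral radius~\cite{marcus}. The closest result to our first
theorem is due to Chuysurichay. He showed that the nonzero spectrum of a
primitive stochastic matrix \emph{with positive trace} belongs to some
positive doubly stochastic matrix~\cite{chuy}. This leaves
out~\eqref{eq:example}, and it leaves open which orders occur.

The order is a difficulty even without the column condition. The proof
in~\cite{bh} gives no usable bound, and Boyle and Lind described reasonable
bounds as out of reach~\cite{bl}. Laffey found an explicit construction, with
a bound, when all power sums are positive~\cite{laffey}. His matrices are not
doubly stochastic. We know of no published bound that is polynomial in the
length of the list and in the reciprocals of the spectral gap and of the
least power sum.

\paragraph{What large orders allow.}
Theorem~\ref{thm:all} determines all nonzero spectra of doubly stochastic
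matrices, and all large orders in which each occurs. In particular, every
admissible list occurs in every large order. Theorem~\ref{thm:order} concerns
lists of length exactly $N$. When the power sums are at most $S$, the
necessary conditions $s_k\ge0$ become sufficient after a contraction of size
$S^2(\log N)/N$. Section~\ref{sec:sharp} shows that this size is optimal and
deduces a nearly quadratic bound on the number of zeros.

These results have limits. We do not settle the single-eigenvalue question for
$7\le N\le449$. In a fixed order we obtain inner and outer bounds for the set
of spectra, not its exact boundary. Our bound on the number of zeros requires
positive power sums.

\subsection{Two ways to change the stationary masses}
Both tools are classical. The first underlies Williams's strong shift
equivalence~\cite{williams}, and the second is Brauer's rank-one
perturbation~\cite{brauer}. We write $\one$ for the column of ones.

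\begin{proposition}\label{prop:tools}
\textup{(a)} Let $X,Y$ be rectangular stochastic matrices such that $YX$ is
primitive and $Y$ has no zero column. Then $XY$ is a primitive stochastic
matrix with the same Jordan blocks as $YX$ at every nonzero eigenvalue.

\textup{(b)} Let $P$ be a real matrix with $P\one=\one$ and spectrum
$1,\mu_2,\dots,\mu_N$. If the real row $w$ has sum $1-q$, then $qP+\one w$ has
row sums one and spectrum $1,q\mu_2,\dots,q\mu_N$.
\end{proposition}
\begin{proof}
In (a), the matrix $(XY)^{k+1}=X(YX)^kY$ is positive when $(YX)^k$ is. The maps
$X$ and $Y$ intertwine the two products. On the generalized eigenspaces of a
nonzero eigenvalue both composites are invertible, so $X$ is an isomorphism
between these spaces. In (b), the new matrix fixes $\one$ and acts as $qP$ on
the quotient by the line through $\one$.
\end{proof}

Section~\ref{sec:masses} uses only (a), and Section~\ref{sec:chain} uses only
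(b). The two sections can be read in either order. No step needs a computer.

\section{Cutting a flow into equal masses}\label{sec:masses}
Equality of the masses is not what matters. It is enough that they are small.
We may therefore prescribe the stationary vector, as Kirkland does for a
single eigenvalue~\cite{kirkland}.

\begin{theorem}\label{thm:masses}
Let $P$ be a primitive stochastic matrix. There is $\varepsilon>0$ with the
following property. For every probability vector $w=(w_1,\dots,w_N)$ with
$0<w_a\le\varepsilon$, some primitive stochastic matrix $A$ of order $N$
satisfies $wA=w$ and has the same Jordan blocks as $P$ at every nonzero
eigenvalue.
\end{theorem}

The idea is to let one new state carry parts of two transitions. This is
possible when the two transitions have the same source or the same target. We
first arrange that such coincidences link all the transitions together.

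\subsection{Linking the positive entries}
The \emph{incidence graph} of $P$ has one vertex for each row and one for each
column. Row $i$ is joined to column $j$ when $P_{ij}>0$. Let $\kappa(P)$ be the
number of components. In~\eqref{eq:example} the entry $P_{12}$ is alone in its
row and its column, and $\kappa(P)=2$.

\begin{lemma}\label{lem:double}
Let $P$ be primitive and stochastic, with $\kappa(P)>1$. Then
\[
 P'=\frac12\begin{pmatrix}P&P^2\\I&P\end{pmatrix}
\]
is primitive and stochastic, has the same Jordan blocks as $P$ at every
nonzero eigenvalue, and satisfies $\kappa(P')<\kappa(P)$.
\end{lemma}
\begin{proof}
Put $X=\binom PI$ and $Y=\frac12(I\ \ P)$. Then $YX=P$ and $XY=P'$, so
Proposition~\ref{prop:tools}(a) gives all but the last assertion.

Every component for $P$ contains a row and a column. The components therefore
give two partitions of the labels into $\kappa(P)$ parts, a partition
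$\mathcal R$ of the rows and a partition $\mathcal C$ of the columns. Write $i$
and $i'$ for the labels in the two halves of $P'$. The block $I$ joins row $i'$
to column $i$. Each unprimed row meets an unprimed column, and each primed
column meets a primed row. Hence every component for $P'$ contains an unprimed
column.

When do columns $i$ and $j$ lie in the same component? If $i,j$ belong to one
part of $\mathcal C$, the upper left block connects them. If they belong to one
part of $\mathcal R$, the lower right block connects rows $i'$ and $j'$, and
thus columns $i$ and $j$. So $\kappa(P')$ is at most the number of parts in the
finest partition coarser than both $\mathcal R$ and $\mathcal C$.

This number is less than $\kappa(P)$ unless $\mathcal R=\mathcal C$. In that
case all steps from a given part lead into a single part. The same is then true
for every power of $P$. A positive power forces $\kappa(P)=1$.
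\end{proof}

In the example, $\mathcal R$ has parts $\{1\},\{2,3\}$ and $\mathcal C$ has
parts $\{2\},\{1,3\}$. One doubling is enough.

\subsection{Filling the new states}
\begin{proof}[Proof of Theorem~\ref{thm:masses}]
After finitely many applications of Lemma~\ref{lem:double}, we may assume that
the incidence graph of $P$ is connected. Let $\pi$ be the stationary
probability vector. The \emph{flow} $F_{ij}=\pi_iP_{ij}$ is a probability
distribution on the edges of the incidence graph. Both of its marginals equal
$\pi$.

Choose a walk in the incidence graph that uses every edge. Share the mass of
each edge equally among its occurrences in the walk. Lay these shares end to
end, in the order of the walk, as intervals filling $[0,1]$. Let $\varepsilon$
be the length of the shortest one.

Now cut $[0,1]$ a second time, into consecutive intervals of lengths
$w_1,\dots,w_N$. Since $w_a\le\varepsilon$, the $a$th of these overlaps at most
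two of the first intervals, and those two are consecutive. Its mass thus sits
on at most two entries, which share a row or a column. A probability
distribution supported in one row or one column is a product distribution. We
obtain probability vectors $x_a,y_a$ on the old states with
\begin{equation}\label{eq:products}
 F_{ij}=\sum_{a=1}^N w_a\,y_a(i)\,x_a(j).
\end{equation}
Summing over $j$ and over $i$ gives $\sum_aw_ay_a=\pi=\sum_aw_ax_a$. Put
\[
 X_{aj}=x_a(j),\qquad Y_{ia}=w_ay_a(i)/\pi_i .
\]
Both matrices are stochastic, and $Y$ has no zero column.
Equation~\eqref{eq:products} says that $YX=P$. Also $wX=\pi$ and $\pi Y=w$.
Hence $A=XY$ satisfies $wA=w$, and Proposition~\ref{prop:tools}(a) gives its
other properties.
\end{proof}

\subsection{All the nonzero spectra}
\begin{theorem}\label{thm:all}
A list of nonzero complex numbers is the nonzero spectrum of a doubly
stochastic matrix if and only if its polynomial has the form
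\begin{equation}\label{eq:factor}
 \Delta(t)=\Delta_1(t^{p_1})\cdots\Delta_c(t^{p_c}),
\end{equation}
where $c,p_1,\dots,p_c$ are positive integers and each $\Delta_i$ is the
polynomial of an admissible list. The list determines the numbers $p_i$. Every
realizing order is a multiple of $\gcd(p_1,\dots,p_c)$, and every sufficiently
large multiple occurs. An admissible list is realized by a primitive doubly
stochastic matrix in every sufficiently large order.
\end{theorem}
\begin{proof}
An admissible list belongs to a primitive stochastic matrix by~\cite{bh}.
Theorem~\ref{thm:masses} with $w_a=1/N$ gives the last assertion.

Let $A$ be doubly stochastic. If no step leaves a set of states, the rows of
this set exhaust its columns, so no step enters it either. After relabelling,
$A$ is therefore a direct sum of irreducible doubly stochastic matrices.
Consider a summand of period $p$. The block leading from one cyclic class to
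the next has all row and column sums one, so the $p$ classes have equal size.
The product $B$ of the $p$ blocks is primitive and doubly stochastic, and the
summand has polynomial $\det(I-t^pB)$. This proves~\eqref{eq:factor} and shows
that the order is a sum of multiples of the $p_i$.

In any factorization~\eqref{eq:factor}, the zeros of $\Delta$ on the unit
circle are those of $\prod_i(1-t^{p_i})$, with multiplicity. The largest $p_i$
is the largest order of a root of unity among them. Removing its factor and
repeating determines all the $p_i$.

Conversely, suppose that~\eqref{eq:factor} holds. For every large $M_i$, realize
$\Delta_i$ by a doubly stochastic matrix $B_i$ of order $M_i$. The block cyclic
matrix with the $p_i$ blocks $I,\dots,I,B_i$ is doubly stochastic and has
polynomial $\Delta_i(t^{p_i})$. The direct sum has order $\sum_ip_iM_i$. These
sums include all large multiples of the greatest common divisor.
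\end{proof}

\section{A chain with one unknown row}\label{sec:chain}
Theorem~\ref{thm:all} gives no estimate of the order. We now fix $N$ and ask how
nearly the conditions $s_k\ge0$ describe the spectra of that order. All
logarithms without a subscript are natural.

\begin{theorem}\label{thm:order}
Let $N\ge2$ and $S\ge1$, and suppose that
\[
 \eta=\frac{4000\,S^2\log N}{N}<1 .
\]
Let $\lambda_1=1,\lambda_2,\dots,\lambda_N$ be a list in the closed unit disk
which is closed under conjugation, with multiplicities. If $0\le s_k\le S$ for
$1\le k\le N/(50S^2)$, then $1,(1-\eta)\lambda_2,\dots,(1-\eta)\lambda_N$ is the
spectrum of a doubly stochastic matrix of order $N$ with positive entries.
\end{theorem}

Small companion blocks will supply the first power sums. One further row will
supply the rest of the polynomial. Factoring a polynomial into such blocks and
a remaining series is the method of Kim, Ormes and Roush~\cite{kor}, and many
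equal blocks appear in the work of Laffey, Loewy and \v Smigoc~\cite{lls}. We
use blocks at every dyadic length, which keeps the number of states small. We
also allow the last row to be slightly negative. A single rank-one correction
then repairs its signs and all the column sums together.

\subsection{Solving for the row}
Number the states $0,\dots,N-1$ and call state $0$ the \emph{hub}. Fix $L\ge1$.
Divide the states $L,\dots,N-1$ into consecutive blocks of sizes
$d_1,\dots,d_M$. The lowest state $b_i$ of block $i$ is its \emph{base}. Block
$i$ carries a polynomial
\[
 f_i(t)=\sum_{k=1}^{d_i}f_{ik}t^k,\qquad f_{ik}\ge0,\qquad f_i(1)\le\tfrac12 .
\]
Define a matrix $P$ as in Figure~\ref{fig:chain}. A state $j$ which is neither
the hub nor a base steps to $j-1$ with weight one. The base $b_i$ steps to
$b_i+k-1$ with weight $f_{ik}$, and to $b_i-1$ with weight $1-f_i(1)$. The row of
the hub is an unknown real vector $(y_0,\dots,y_{N-1})$. Put
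$Q=\prod_i(1-f_i)$. This polynomial has no zero in the closed unit disk.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1.15cm,y=1cm,font=\small]
\fill[teal!9] (3.62,-1.05) rectangle (5.38,.4);
\fill[teal!9] (5.62,-1.05) rectangle (9.38,.4);
\foreach \j in {0,...,9}
  \node[draw,circle,fill=white,inner sep=2pt] (s\j) at (\j,0) {$\j$};
\foreach \j/\k in {1/0,2/1,3/2,4/3,5/4,6/5,7/6,8/7,9/8}
  \draw[->] (s\j)--(s\k);
\draw[->,teal!75!black,thick] (s4) to[out=-120,in=-60,looseness=7] (s4);
\draw[->,teal!75!black,thick] (s6) to[bend right=45] (s7);
\draw[->,teal!75!black,thick] (s6) to[bend right=60] (s8);
\foreach \j in {2,5,8} \draw[->,dashed,gray] (s0) to[bend left=30] (s\j);
\end{tikzpicture}
\caption{A chain with $L=4$ and bases $4$ and $6$. The shaded blocks contain
cycles of lengths one, two and three. The dashed arrows are three entries of
the unknown row.}\label{fig:chain}
\end{figure}

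For a power series $h$ write $\|h\|_R=\sum_k|h_k|R^k$. This norm is
submultiplicative.

\begin{lemma}\label{lem:row}
Let $D$ be a real polynomial of degree at most $N$ with $D(0)=1$ and $D(1)=0$.
Write $1-D/Q=g=\sum_{k\ge1}g_kt^k$. The row of the hub can be chosen so that
$P\one=\one$, $\det(I-tP)=D$, and
\[
 y_{k-1}=g_k\quad(1\le k\le L),\qquad
 \sum_{j\ge L}|y_j|\le\exp\Bigl(3\sum_if_i(1)\Bigr)\sum_{k>L}|g_k| .
\]
\end{lemma}
\begin{proof}
Deleting the hub leaves a block triangular matrix. Every cycle in block $i$
passes through its base, so this matrix has polynomial $Q$. By Schur's
determinant formula, $\det(I-tP)=Q(1-G)$. Here $G$ sums the weights of the walks
from the hub to their first return, with a factor $t$ for each step.

Put $\psi_i=(1-f_i(1))/(1-f_i(t))$. The walks that start at the $k$th state of
block $i$, stopped when they leave the block, contribute $t^k\psi_i$. With
$Y_0=\sum_{k=1}^Ly_{k-1}t^k$ and $Y_i=\sum_{k=1}^{d_i}y_{b_i+k-1}t^k$, we get
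\[
 G=Y_0+t^L\psi_1\Bigl(Y_1+t^{d_1}\psi_2\bigl(Y_2+\dots
      +t^{d_{M-1}}\psi_MY_M\bigr)\Bigr).
\]
We solve $G=g$ from the outside inwards. Define the $Y_i$ and series $h_i$
without constant term by
\begin{equation}\label{eq:peel}
 g=Y_0+t^Lh_1,\qquad h_i/\psi_i=Y_i+t^{d_i}h_{i+1}\quad(1\le i\le M).
\end{equation}
Then $g-G=t^N\psi_1\cdots\psi_Mh_{M+1}$. Thus $\det(I-tP)-D=Q(g-G)$ is divisible
by $t^{N+1}$. It is a polynomial of degree at most $N$, so it vanishes. At $t=1$
every $\psi_i$ equals one, and $D(1)=0$ gives $\sum_jy_j=G(1)=1$.

The two terms on the right of each equation in~\eqref{eq:peel} contain different
powers of $t$. Since $f_i(1)\le1/2$,
\[
 \|Y_i\|_1+\|h_{i+1}\|_1\le\frac{1+f_i(1)}{1-f_i(1)}\,\|h_i\|_1
   \le e^{3f_i(1)}\|h_i\|_1 .
\]
Induction on $i$ gives the stated bound.
\end{proof}

\subsection{Blocks for the first power sums}
We begin the proof of Theorem~\ref{thm:order}. Put
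\[
 \gamma=\frac\eta5=\frac{800S^2\log N}N,\qquad r=1-\gamma,\qquad \rho=1-2\gamma .
\]
We shall apply Lemma~\ref{lem:row} to
\[
 D(t)=(1-t)\prod_{i\ge2}(1-\rho\lambda_it)=\frac{1-t}{1-rt}\,D_1(t),\qquad
 D_1(t)=(1-rt)\prod_{i\ge2}(1-\rho\lambda_it).
\]
The blocks will imitate $D_1$. The hub then has to produce the factor
$(1-t)/(1-rt)=1-\gamma t/(1-rt)$, which asks for the positive entries
$\gamma r^{k-1}$.

Let $K$ be the least power of two with $K\ge N/(100S^2)$. Then $K<N/(50S^2)$ and
$\gamma K\ge8\log N$. The power sums belonging to $D_1$ are
$\tau_k=r^k-\rho^k+\rho^ks_k$. They satisfy $|\tau_k|\le Nr^k$ for all $k$. We have
$\rho/r\le e^{-\gamma}$, and $1-e^{-x}\ge\frac12\min(1,x)$ for $x\ge0$. The
hypothesis on $s_k$ therefore gives
\begin{equation}\label{eq:slack}
 \tfrac12\min(\gamma,1/k)\,r^k\le\frac{\tau_k}k\le\frac{Sr^k}k\qquad(1\le k<K).
\end{equation}
The lower bound is the room gained by taking $\rho<r$.

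For each $J=1,2,4,\dots,K/2$ we use $m_J$ equal blocks of size $2J$, with
polynomial $\phi_J$, where
\[
 m_J=\Bigl\lceil8S^2\max\Bigl(1,\frac1{\gamma J}\Bigr)\Bigr\rceil,\qquad
 \phi_J(t)=\frac1{m_J}\sum_{J\le k<2J}a_kt^k .
\]
The numbers $a_k$ will satisfy $0\le a_k\le Sr^k/k$. Each coefficient of
$\phi_J(t/r)$ is then at most $S/(Jm_J)\le\gamma/8$, and the coefficients add to at
most $S/m_J\le1/8$. The blocks occupy
\[
 \sum_J2Jm_J\le18S^2\Bigl(K+\frac{\log_2K}{\gamma}\Bigr)
   \le\frac{18N}{50}+\frac{27N}{800}<\frac N2
\]
states. We let $L>N/2$ be the number of remaining states.

How far is $-\log Q$ from $\sum_ka_kt^k$? The difference is
\[
 E(t)=\sum_kE_kt^k=\sum_Jm_J\sum_{i\ge2}\frac{\phi_J(t)^i}i .
\]
The power $\phi_J^i$ contains $t^k$ only if $iJ\le k<2iJ$. For given $i$ and $k$
this holds for at most one of our values of $J$. Bound one factor by its largest
coefficient and each of the others by its coefficient sum. The contribution to
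$E_k$ is at most
\[
 \frac{m_J}i\cdot\frac S{Jm_J}\Bigl(\frac S{m_J}\Bigr)^{i-1}r^k
 \le\frac18\min\Bigl(\frac\gamma i,\frac1{iJ}\Bigr)8^{2-i}r^k
 \le\frac14\min(\gamma,1/k)\,8^{2-i}r^k .
\]
Summing over $i\ge2$ gives
\begin{equation}\label{eq:second}
 0\le E_k\le\tfrac12\min(\gamma,1/k)\,r^k\qquad(k\ge1).
\end{equation}
The coefficient $E_k$ depends only on $a_1,\dots,a_{k-1}$. We may therefore define
$a_k=\tau_k/k-E_k$ successively for $k<K$. By \eqref{eq:slack} and
\eqref{eq:second}, each $a_k$ lies in the required interval $[0,Sr^k/k]$. With
this choice
\[
 D_1/Q=e^{\ell},\qquad \ell(t)=\sum_{k\ge K}\Bigl(E_k-\frac{\tau_k}k\Bigr)t^k .
\]

\subsection{The signs and the column sums}
We estimate the unknown row on the circle of radius $R=r^{-1/2}$. Since
$\gamma<1/5$, we have $1<R<2$. The coefficient of $t^k$ in $\ell$ has modulus at
most $2Nr^k/k$. Using $1-\sqrt r\ge\gamma/2$ and $\gamma K\ge8\log N$, we obtain
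\[
 \|\ell\|_R\le\frac{2N}K\cdot\frac{r^{K/2}}{1-\sqrt r}
   \le\frac{4N}{\gamma K}\,e^{-\gamma K/2}\le N^{-3}.
\]
The series $g$ of Lemma~\ref{lem:row} is
\[
 g=\frac{\gamma t}{1-rt}-\frac{1-t}{1-rt}\,(e^{\ell}-1).
\]
The first term has norm $1+R<3$. The second consequently has norm at most
$4(e^{\|\ell\|_R}-1)\le8N^{-3}$. Hence
\begin{equation}\label{eq:g}
 |g_k-\gamma r^{k-1}|\le8N^{-3},\qquad
 \sum_{k>L}|g_k|\le4R^{-L}\le4e^{-\gamma N/4}=4N^{-200S^2}.
\end{equation}
Summed over all blocks, the values $f_i(1)$ give
$\sum_{k<K}a_k\le S\log(1/\gamma)\le S\log N$. Lemma~\ref{lem:row} now bounds the
entries $y_j$ with $j\ge L$ by $4N^{3S-200S^2}\le8N^{-3}$ in modulus. Together
with~\eqref{eq:g} this proves
\[
 -8N^{-3}\le y_j\le\gamma+8N^{-3}\qquad(0\le j<N).
\]
All other rows of $P$ are nonnegative.

Let $c_j$ be the sum of column $j$. This column receives at most one from state
$j+1$, at most $\gamma/8$ from the base of its own block, and $y_j$ from the hub.
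Therefore $c_j\le1+2\gamma$. Put
\[
 q=\frac{1-\eta}{\rho}=\frac{1-5\gamma}{1-2\gamma}\le1-3\gamma,\qquad
 w_j=\frac{1-qc_j}N,\qquad A=qP+\one w .
\]
Every column of $A$ has sum $qc_j+Nw_j=1$. Since $\sum_jc_j=N$, the row $w$ has sum
$1-q$. By Proposition~\ref{prop:tools}(b), the rows of $A$ have sum one and its
spectrum is $1,q\rho\lambda_2,\dots,q\rho\lambda_N$. Here $q\rho=1-\eta$. Finally,
\[
 w_j\ge\frac{1-(1-3\gamma)(1+2\gamma)}N\ge\frac\gamma N>8N^{-3},
\]
so every entry of $A$ is positive. This proves Theorem~\ref{thm:order}.\qed

\section{How large must the order be?}\label{sec:sharp}
Could a smaller contraction suffice? The traces alone show that it cannot, even
if we drop the column condition.

\begin{proposition}\label{prop:sharp}
\textup{(a)} For all $N$ and $S$ allowed in Theorem~\ref{thm:order}, some list
satisfies its hypotheses and is not the spectrum of a nonnegative matrix after
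contraction by $\eta'=20S^2(\log N)/N$.

\textup{(b)} Let $S=4p\le N$, with $p$ a positive integer. There is a list of
length $N$ in the closed unit disk, with $0\le s_k\le S$ for \emph{all} $k$, whose
contraction by $\eta'\le1/2$ is the spectrum of a nonnegative matrix only if
$\eta'\ge S^2/(32N)$.
\end{proposition}
Contraction by $\eta'\ge0$ means that $\lambda_1=1$ is kept and the other entries
are multiplied by $1-\eta'$.
\begin{proof}
For (a), let $m$ be the least integer above $N/(50S^2)$, so that
$m\le N/(25S^2)$. Take the number $1$, then $\lfloor(N-1)/m\rfloor$ copies of the
roots of $x^m=-1$, and fill up with zeros. For $k<m$ we have $s_k=1$. After
contraction the $m$th power sum is at most $1-(1-\eta')^mN/2$. If it is
nonnegative, then
\[
 -\log(1-\eta')\ge\frac{25S^2\log(N/2)}N\ge\frac{22S^2\log N}N,
\]
since $N>2000$. This fails for the stated $\eta'$, which is less than $1/200$.

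For (b), take $p$ copies of $1,1,i,-i$ and fill up with zeros. The power sums are
$2p,0,2p,4p$, repeated periodically. A matrix $A$ realizing the contracted list
has $\tr A\ge p$ and $\tr A^2\le2\eta'$. We use the first inequality of Loewy and
London~\cite{ll} and Johnson~\cite{johnson},
\[
 (\tr A)^2\le N\sum_iA_{ii}^2\le N\tr A^2 .
\]
It gives $\eta'\ge p^2/(2N)$.
\end{proof}

A list with positive power sums is itself the contraction of a slightly larger
list. Theorem~\ref{thm:order} therefore realizes it exactly.

\begin{corollary}\label{cor:zeros}
Let $0<\delta,\varepsilon\le1$. Suppose that $\lambda_1=1$, that
$|\lambda_i|\le1-\delta$ for $2\le i\le n$, and that $s_k\ge\varepsilon$ for all
$k\ge1$. Then the list, followed by $N-n$ zeros, is the spectrum of a positive
doubly stochastic matrix for every $N\ge2$ with
\[
 \frac N{\log N}\ge\frac{8000\,n^2\log(3n)}{\varepsilon\delta}.
\]
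\end{corollary}
\begin{proof}
The power sums are real, so the list is closed under conjugation. Take $S=n$ in
Theorem~\ref{thm:order}. Then $\eta\le\varepsilon\delta/(2\log3n)\le\delta/2$. Divide
$\lambda_2,\dots,\lambda_n$ by $1-\eta$. The quotients have modulus at most
$1-\delta/2$, so the new power sums $s_k'$ are at most $n$. For
$k\le\varepsilon/\eta$,
\[
 (1-\eta)^ks_k'=s_k-1+(1-\eta)^k\ge\varepsilon-k\eta\ge0 .
\]
For larger $k$ we have $\delta k/2\ge\log3n$, and hence
$s_k'\ge1-ne^{-\delta k/2}>0$. Apply the theorem to the new list, followed by zeros.
\end{proof}

For fixed $\delta$ and $\varepsilon$ the order is $O(n^2\log^2n)$. The list in
Proposition~\ref{prop:sharp}(b), contracted by $1/2$, has $n=4p$ nonzero entries and
satisfies the hypotheses with $\delta=\varepsilon=1/2$. It needs order at least
$n^2/16$. Thus the exponent of $n$ is correct.

\paragraph{No bound depends on the length alone.}
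One might hope that a primitive stochastic matrix of order $n$ can always be
replaced by a doubly stochastic matrix of order at most some function of $n$.
This already fails for $n=5$. Approximate the stochastic matrix
behind~\eqref{eq:never} by positive stochastic matrices. Each approximation has a
doubly stochastic realization by Theorem~\ref{thm:masses}. If their orders stayed
bounded, a subsequence would converge to a doubly stochastic matrix with
polynomial~\eqref{eq:never}. We have seen that there is none.

\appendix
\section{Unistochastic matrices}\label{app:uni}
A matrix is \emph{unistochastic} if its entries are $|U_{ab}|^2$ for a unitary
matrix $U$. Such matrices are doubly stochastic. \.Zyczkowski, Ku\'s,
S\l omczy\'nski and Sommers studied their eigenvalues in a fixed
order~\cite{zkss}. For the lists of Corollary~\ref{cor:zeros}, this further
restriction also disappears in large orders. Pako\'nski, Tanner and \.Zyczkowski
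used Fourier blocks to make unistochastic matrices on line graphs~\cite{ptz}. We
add plane rotations, which supply the fractional parts of the flow.

\begin{proposition}
The nonzero spectrum of a positive doubly stochastic matrix $B$ is the nonzero
spectrum of a primitive unistochastic matrix of every sufficiently large order.
\end{proposition}
\begin{proof}
Let $B$ have order $n$. Divide $N$ labels into $n$ groups whose sizes $m_j$ differ by
at most one, and put $\pi_j=m_j/N$. By Proposition~\ref{prop:tools}(b), the matrix
$B'=B+\one(\pi-\pi B)$ has row sums one and the same spectrum as $B$. It satisfies
$\pi B'=\pi$ and tends to $B$ as $N$ grows. The numbers $\Phi_{ij}=m_iB'_{ij}$ have row
sums $m_i$ and column sums $m_j$, and they all tend to infinity.

For each $i,j<n$, let $\alpha$ be the fractional part of $\Phi_{ij}$. Subtract
$\left(\begin{smallmatrix}\alpha&1-\alpha\\1-\alpha&\alpha\end{smallmatrix}\right)$
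in rows $i,n$ and columns $j,n$. What remains has integer row and column sums, and
integer entries outside the last row and column. It is therefore an integer
matrix. It is nonnegative for large $N$.

We now build an orthogonal matrix $O$ of order $N$. For each unit at position $(i,j)$
of the integer matrix, take an unused row of group $i$ and an unused column of group
$j$, and enter $1$. For each subtracted matrix, take unused rows of groups $i,n$ and
unused columns of groups $j,n$, and enter the rotation with cosine $\sqrt\alpha$. The
row and column sums of $\Phi$ show that this uses every row and column once.

Let $W$ be the direct sum of the unitary Fourier matrices of orders $m_j$, and put
$U=OW$. A row of $O$ has at most one nonzero entry in each group. Let $X_{aj}$ be the
square of that entry for row $a$ and group $j$, or zero if there is none. Then
$|U_{ab}|^2=X_{aj}/m_j$ for $b$ in group $j$. Thus $(|U_{ab}|^2)=XY$, where row $j$ of
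$Y$ is uniform on group $j$. By construction $(YX)_{ij}=\Phi_{ij}/m_i=B'_{ij}$.
Proposition~\ref{prop:tools}(a) completes the proof.
\end{proof}

\section{The critical points of a spectrum}\label{app:crit}
Does differentiation preserve the conditions on the power sums? Monov conjectured
that the critical points of the characteristic polynomial of a nonnegative matrix
have nonnegative power sums~\cite{monov}. Johnson conjectured that they even form
the spectrum of a nonnegative matrix. Hoover, McCormick, Paparella and Thrall state
both conjectures and prove them for several classes~\cite{hmpt}. A permutation
matrix refutes both. We have not seen this example in the literature.

\begin{proposition}
The critical points $\mu_1,\dots,\mu_{18}$ of $\chi(x)=(x^5-1)(x^6-1)(x^8-1)$ satisfy
$\sum_j\mu_j^{19}=-480/361$. They are therefore not the spectrum of a nonnegative
matrix, whatever number of zeros is adjoined.
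\end{proposition}
\begin{proof}
The polynomial $\chi$ is the characteristic polynomial of a permutation with cycles of
lengths $5$, $6$ and $8$. Let $s_k$ and $\Delta$ belong to its spectrum. The identity
$\chi'/\chi=\sum_i(x-\lambda_i)^{-1}$, at $x=1/t$, gives
\[
 \prod_j(1-\mu_jt)=\Delta(t)\bigl(1+Z(t)\bigr),\qquad
 Z(t)=\frac1{19}\sum_{k\ge1}s_kt^k .
\]
Here $s_k=0$ unless $k$ is a multiple of $5$, $6$ or $8$. The only way to write $19$ as
a sum of such multiples is $5+6+8$. Thus $s_{19}=0$, and $t^{19}$ occurs in $\log(1+Z)$
only through $Z^3/3$. Its coefficient is $2\cdot5\cdot6\cdot8/19^3$. Comparing
logarithms gives $\sum_j\mu_j^{19}=-19\cdot480/19^3$.
\end{proof}

\end{document}
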